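\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}

\title{Outer and Inner Bounds for Multiple Access Channels with Feedback
using Adaptive Parallel Channels and Random Interleaving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof:\,}}
{{\mbox{\,$\blacksquare$}\par\medskip}}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
We improve the dependence balance outer bound of Tandon and Ulukus
\cite{TU} for the binary additive noisy multiple access channel with
noiseless feedback (MAC-FB). Our bound is strictly smaller at every
boundary point at which theirs permits a gain from feedback. It is also
an exponential strong converse, and hence holds for every error
probability below one. We then show that, for any discrete memoryless
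MAC-FB, random interleaving replaces the multi-letter sum-rate constraint
of the capacity region by a single-letter one. For the binary additive
noisy MAC-FB, these results narrow the interval containing the symmetric
capacity from $[0.43879,\,0.45330]$ to $[0.442,\,0.453295]$
bits/transmission. We also determine the feedback gain near the corner
points of the capacity region to leading order: it obeys a square-root
law with an explicit constant. Finally, we obtain an exponential strong
converse for every channel in the class of Willems \cite{W82}, including
the binary erasure MAC-FB.
\end{abstract}

\section{Introduction}
Feedback lets the two transmitters of a MAC correlate their inputs, and
Gaarder and Wolf \cite{GW} found that this can enlarge the capacity
region. Cover and Leung \cite{CL} gave a general achievable region.
Willems \cite{W82} proved it optimal when one input can be recovered from
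the other input and the output. It is not optimal for the Gaussian MAC-FB,
where Ozarow \cite{Oz} attained the cut-set bound. Larger achievable
regions are due to Kramer \cite{Kthesis,K03}, whose multi-letter
expression equals the capacity region, to Bross and Lapidoth \cite{BL},
and to Venkataramanan and Pradhan \cite{VP}.

The main tool for improving on the cut-set bound is the dependence balance
method of Hekstra and Willems \cite{HW}. It limits the correlation between
the inputs by comparing the dependence that a code uses with the
dependence that it creates. An artificial parallel channel tightens this
comparison, at the price of leaking information from each transmitter to
the other. Gohari and Kramer \cite{GK} have recently extended the method
to general networks, with applications to Gaussian channels.

A basic test case is the channel $Y=X_1+X_2+N$ with binary inputs and
uniform binary noise. Here the Cover-Leung region gives the symmetric rate
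$0.43621$ bits/transmission, Kramer \cite{K03} achieved $0.43879$, and the
cut-set bound is $0.45915$. Tandon and Ulukus \cite{TU} evaluated the
dependence balance bound for the parallel channels that reveal $X_1$ or
$X_2$, and obtained the upper bound $0.45330$. They suggested that a
parameterized parallel channel might do better. We know of no later
improvement of either $0.43879$ or $0.45330$.

We confirm their suggestion. We identify a two-parameter family that
dominates all parallel channels which leave the inputs conditionally
independent, and we adapt its parameters to the input distribution. The
resulting bound excludes every boundary point of the Tandon-Ulukus region
that is not achievable without feedback. At the symmetric point it gives
$0.453295$. This numerical gain is small, about $3.5\times10^{-6}$ over the
unrounded value $0.4532985$ of the bound in \cite{TU}.

Our bound is also stronger in kind. The bounds in \cite{HW,TU} assume that
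the error probability vanishes, whereas we show that the probability of
correct decoding decays exponentially outside our region. For this we
combine dependence balance with the change of measure method of Gu and
Effros \cite{GE} and Tyagi and Watanabe \cite{TW}. Fong and Tan \cite{FT}
proved such a statement for rates outside the cut-set bound.

Most of our reduction of the gap comes from the achievability side. We show
that the sum-rate constraint in Kramer's expression may be replaced by
$I(X_1,X_2;Y)$, evaluated at the time-averaged input distribution. A
strategy with three steps then achieves the symmetric rate $0.442$, which
closes more than a fifth of the gap. A second strategy meets the outer
bound to leading order at the corner points: if $R_2=1/2-\delta$, the
largest achievable $R_1$ is
$0.3112\ldots+(0.5859\ldots)\sqrt{\delta}+o(\sqrt{\delta})$.

As a last application, we obtain an exponential strong converse for the
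channels of \cite{W82}. These include the binary erasure MAC-FB, for which
the cut-set bound is not tight.

\section{System Model}
The channel $p(y|x_1,x_2)$ is memoryless and has finite alphabets. In a
code of length $n$, the messages $W_j\in\{1,\ldots,M_j\}$, $j=1,2$, are
independent and uniform, and the input $X_{ji}$ is a function of
$(W_j,Y^{i-1})$. The receiver estimates $W=(W_1,W_2)$ by a function of
$Y^n$, and $P_c$ denotes the probability that this estimate is correct.
The capacity region $\mathcal{C}$ is the closure of the set of pairs
$(R_1,R_2)$ for which there are codes with $M_j\ge2^{nR_j}$ and
$P_c\to1$. All rates are nonnegative.

We call $(R_1,R_2)$ \emph{exponentially unachievable} if there is a
$\delta_0>0$ such that $P_c\le2^{-n\delta_0}$ for every $n$ and every code
with $M_j\ge2^{nR_j}$. Information is measured in bits, $\log$ has base
$2$, and $h$ is the binary entropy function.

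\section{Dependence Balance as a Strong Converse}
Fix a finite alphabet $\mathcal{Z}$. We call a parallel channel
$p^+(z|x_1,x_2,y)$ \emph{separating} if, for each $(y,z)$, the input pairs
with $p(y|x_1,x_2)p^+(z|x_1,x_2,y)>0$ either all have the same $x_1$ or
all have the same $x_2$. Let $F$ be any rule that assigns a separating
channel to each pair of marginal input distributions. Let $\mathcal{O}_F$
be the closure of the set of rate pairs satisfying
\begin{align}
R_1&\le I(X_1;Y,Z|X_2,T)\label{O1}\\
R_2&\le I(X_2;Y,Z|X_1,T)\label{O2}\\
R_1+R_2&\le I(X_1,X_2;Y)\label{O3}
\end{align}
for some finite $T$ and some distribution
\begin{align}
p(t)p(x_1|t)p(x_2|t)p(y|x_1,x_2)p_t^+(z|x_1,x_2,y),\qquad
p_t^+=F(p_{X_1|T=t},p_{X_2|T=t}).\label{law}
\end{align}
The inclusion $\mathcal{C}\subseteq\mathcal{O}_F$ is a case of the
adaptive parallel channel bound of \cite{HW}. We prove the following
stronger statement.

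\begin{Thm}\label{strong}
Every rate pair outside $\mathcal{O}_F$ is exponentially unachievable.
\end{Thm}
\begin{proof}
Take a code with $M_j\ge2^{nR_j}$ and $P_c=2^{-n\delta}>0$. Let $P$ be the
distribution of $(W,Y^n)$ and let $Q$ be $P$ conditioned on correct
decoding. Then $D(Q\|P)=n\delta$, and $W$ is a function of $Y^n$ under
$Q$. We compute all information quantities under $Q$.

Write $X_i=(X_{1i},X_{2i})$, $S_i=(Y_i,Z_i)$ and $T_i=S^{i-1}$, where the
$Z_i$ are adjoined one at a time as follows. Apply $F$ to the conditional
marginals of $X_{1i}$ and $X_{2i}$ given $T_i$ under $Q$, and pass
$(X_i,Y_i)$ through the resulting channel using fresh randomness. By
construction, $Y_i$ and $Z^{i-1}$ are independent given $(W,Y^{i-1})$. The
chain rule for divergence therefore gives
\begin{align}
n\delta=\kappa_0+\sum_{i=1}^n(\kappa_i+\lambda_i),\label{chain}
\end{align}
with the nonnegative terms
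\begin{align*}
\kappa_0=\log(M_1M_2)-H(W),\quad
\kappa_i=I(W;Y_i|X_i,T_i),\quad
\lambda_i=\E\log\frac{Q(Y_i|X_i,T_i)}{p(Y_i|X_i)}.
\end{align*}
Since $Z_i$ is independent of $W$ given $(X_i,Y_i,T_i)$, and $X_{ji}$ is a
function of $(W_j,T_i)$,
\begin{align}
H(S_i|W,T_i)=H(S_i|X_i,T_i)-\kappa_i,\qquad
H(S_i|W_j,T_i)\le H(S_i|X_{ji},T_i).\label{two}
\end{align}

We first balance the dependence. By (\ref{two}),
\begin{align}
&I(W_1;W_2|T_{i+1})-I(W_1;W_2|T_i)\nonumber\\
&\quad=H(S_i|W_1,T_i)+H(S_i|W_2,T_i)-H(S_i|W,T_i)-H(S_i|T_i)\nonumber\\
&\quad\le I(X_{1i};X_{2i}|S_i,T_i)-I(X_{1i};X_{2i}|T_i)+\kappa_i.
\label{bal}
\end{align}
The first term in (\ref{bal}) is zero, because the parallel channel is
separating and $Q$ uses only transitions that are possible under $P$. We
sum over $i$ and use $I(W_1;W_2)\le\kappa_0$ and (\ref{chain}) to obtain
\begin{align}
\sum_{i=1}^n\big(I(X_{1i};X_{2i}|T_i)+\lambda_i\big)\le n\delta.
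\label{close}
\end{align}

We next bound the rates. Again by (\ref{chain}) and (\ref{two}),
\begin{align*}
\log M_1\le\kappa_0+H(W_1|W_2)
&=\kappa_0+\sum_iI(W_1;S_i|W_2,T_i)\\
&\le n\delta+\sum_iI(X_{1i};S_i|X_{2i},T_i),
\end{align*}
and likewise for $M_2$. Since
$H(Y_i|W,Y^{i-1})=H(Y_i|X_i,T_i)-\kappa_i$, we also have
\begin{align*}
\log(M_1M_2)=\kappa_0+I(W;Y^n)
\le n\delta+\sum_i\big(H(Y_i)-H(Y_i|X_i,T_i)\big).
\end{align*}
Let $J$ be an independent uniform time index, and put $T=(J,T_J)$ and
$(X_1,X_2,Y,Z)=(X_{1J},X_{2J},Y_J,Z_J)$. Then $R_1$, $R_2$ and $R_1+R_2$
exceed the respective quantities
\begin{align}
I(X_1;Y,Z|X_2,T),\quad I(X_2;Y,Z|X_1,T),\quad H(Y)-H(Y|X_1,X_2,T)
\label{three}
\end{align}
by at most $\delta$.

Let $Q^\circ$ be the distribution of the form (\ref{law}) with the same
$p(t)$, $p(x_1|t)$ and $p(x_2|t)$. It uses the same parallel channels. By
(\ref{close}), the divergence of the distribution of $(T,X_1,X_2,Y,Z)$
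from $Q^\circ$ is at most $\delta$. By Pinsker's inequality, the two
conditional distributions given $T$ are at average total variation
distance at most $\sqrt\delta$. Each quantity in (\ref{three}) is a linear
combination of $H(Y)$ and of entropies, given $T$, of variables with fixed
finite alphabets. Entropy on such an alphabet has a concave modulus of
continuity. Passing to $Q^\circ$ therefore changes these quantities by at
most $\omega(\delta)$, where $\omega$ depends only on the alphabets and
$\omega(\delta)\to0$ as $\delta\to0$.

Under $Q^\circ$, the quantities (\ref{three}) are the right sides of
(\ref{O1})--(\ref{O3}). Hence the pair with coordinates
$(R_j-\delta-\omega(\delta))^+$ belongs to $\mathcal{O}_F$. Since
$\mathcal{O}_F$ is closed, $\delta$ is bounded away from zero when
$(R_1,R_2)\notin\mathcal{O}_F$.
\end{proof}

\section{Binary Additive Noisy MAC-FB}
Now let $Y=X_1+X_2+N$, where $X_1,X_2\in\{0,1\}$ and $N$ is an independent
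uniform bit. Put $\chi(x)=1-2x$. We call $\E\chi(X_j)$ the bias of $X_j$,
and $\rho=\E[\chi(X_1)\chi(X_2)]$ the correlation of the inputs. Define on
$[-1,1]$
\begin{align}
\eta(\alpha)=h\Big(\frac{1-\alpha}{2}\Big),\qquad
s(\rho)=h\Big(\frac{1+\rho}{4}\Big).
\end{align}
The function $s$ is strictly increasing. We write $\eta^{-1}$ for the
inverse of the decreasing function $\eta$ on $[0,1]$. Since
$\Pr(Y\in\{0,3\})=(1+\rho)/4$,
\begin{align}
I(X_1,X_2;Y)=H(Y)-1\le s(\rho),\label{sum}
\end{align}
with equality if complementing both inputs preserves their distribution.
Independent uniform inputs achieve, without feedback, the pentagon
\begin{align*}
\mathcal{N}=\{(R_1,R_2)\in[0,\tfrac12]^2:R_1+R_2\le h(\tfrac14)\}.
\end{align*}

The outer bound of \cite{TU} is the set $\mathcal{DB}$ of pairs in
$[0,\frac12]^2$ such that
\begin{align}
R_1+R_2\le s(ab)\label{TUb}
\end{align}
for both of the choices
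\begin{align}
(a,b)=\big(\eta^{-1}(R_1),\eta^{-1}(2R_2)\big),\qquad
(a,b)=\big(\eta^{-1}(R_2),\eta^{-1}(2R_1)\big).\label{choices}
\end{align}
To obtain this form, replace the parameters $u_1,u_2,u$ of \cite{TU} by
$\sqrt{1-4u_1}$, $\sqrt{1-4u_2}$ and $\rho=1-2u$. The remaining
constraints there, $2R_j\le\eta(\rho)$, hold automatically when $\rho$ is
the smaller of the two products $ab$.

We use the following parallel channel, with parameters
$\epsilon_1,\epsilon_2\in[0,1]$. If $X_1=X_2$ and $Y=y\in\{1,2\}$, then
$Z=1-X_1$ with probability $\epsilon_y$. In all other cases $Z=X_1$. The
values $(Y,Z)=(1,0),(1,1),(2,1),(2,0)$ force $X_1=0$, $X_2=0$, $X_1=1$,
$X_2=1$, respectively, and $Y\in\{0,3\}$ determines both inputs. The
channel is therefore separating. The settings $\epsilon_1=\epsilon_2=0$
and $\epsilon_1=\epsilon_2=1$ are equivalent to the two parallel channels
of \cite{TU}.

Suppose that the inputs are independent with biases $\alpha$ and $\beta$,
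and write $p_{x_1x_2}$ for their joint probabilities. They are also
independent given $(Y,Z)$, so $I(X_1;Y,Z|X_2)=H(X_1)-H(X_1|Y,Z)$, and
similarly for $X_2$. With $e(u,v)=(u+v)\ln(u+v)-u\ln u-v\ln v$, this gives
\begin{align}
I(X_1;Y,Z|X_2)=\eta(\alpha)-\frac{\Psi}{\ln2},\qquad
2I(X_2;Y,Z|X_1)=\eta(\beta)+\frac{\Lambda}{\ln2},\label{rates}
\end{align}
where
\begin{align}
\Psi&=\tfrac12e(\epsilon_1p_{00},p_{10})+\tfrac12e(\epsilon_2p_{11},p_{01})\\
\Lambda&=e(p_{00},p_{01})-e((1-\epsilon_1)p_{00},p_{01})
+e(p_{11},p_{10})-e((1-\epsilon_2)p_{11},p_{10}).
\end{align}
For small $\epsilon_1$, the saving $\Psi$ is of order
$\epsilon_1\ln(1/\epsilon_1)$, while the new leak $\Lambda$ is of order
$\epsilon_1$. This is the source of our improvement. The next lemma shows
that more complicated parallel channels of this type are unnecessary.

\begin{Lem}
Let the inputs be independent, and let $Z'$ be a finite-valued parallel
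output with $I(X_1;X_2|Y,Z')=0$. For some $\epsilon_1,\epsilon_2$, the
output $Z$ above satisfies both $I(X_1;Y,Z|X_2)\le I(X_1;Y,Z'|X_2)$ and
$I(X_2;Y,Z|X_1)\le I(X_2;Y,Z'|X_1)$.
\end{Lem}
\begin{proof}
Given $Y=1$ and $Z'=z$, the inputs are independent and are never both $1$.
Thus $X_1=0$ surely or $X_2=0$ surely. Merge the values $z$ of the first
kind into $Z=0$ and the others into $Z=1$. The input $(0,1)$ then gives
$Z=0$, the input $(1,0)$ gives $Z=1$, and the input $(0,0)$ gives $Z=1$
with some probability $\epsilon_1$. Treat $Y=2$ symmetrically, and put
$Z=X_1$ when $Y\in\{0,3\}$. Merging cannot decrease the conditional
entropy of either input, and the claim follows.
\end{proof}

\section{Auxiliary Functions and Their Properties}
Fix $a,b\in(0,1)$ and let $A=b/\artanh a$ and $B=a/\artanh b$. Put
\begin{align}
d(\alpha)=(1-\eta(\alpha))\ln2=\sum_{k\ge1}\frac{\alpha^{2k}}{2k(2k-1)},
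\label{series}
\end{align}
and define
\begin{align}
\Phi(\alpha,\beta)&=ab-\alpha\beta+A\big(d(\alpha)-d(a)\big)
+B\big(d(\beta)-d(b)\big)\label{Phi}\\
\Gamma(\alpha,\beta)&=\max_{\epsilon_1,\epsilon_2\in[0,1]}(A\Psi-B\Lambda)
\label{Gam}\\
\Delta(a,b)&=\min_{\alpha,\beta\in[-1,1]}
\big(\Phi(\alpha,\beta)+\Gamma(\alpha,\beta)\big).
\end{align}
The functions $\Phi$ and $\Gamma$ are continuous and are unchanged by
$(\alpha,\beta)\mapsto(-\alpha,-\beta)$. The choice
$\epsilon_1=\epsilon_2=0$ shows that $\Gamma\ge0$. The following lemma is
a quantitative form of the concavity argument used in \cite{W84,TU}.

\begin{Lem}\label{stab}
Let $c(a)=\big(\frac a2\artanh a-d(a)\big)/a^4$. Then $c(a)>0$ and
\begin{align}
\Phi(\alpha,\beta)\ge\frac{(b\alpha-a\beta)^2}{2ab}
+A\,c(a)(\alpha^2-a^2)^2.
\end{align}
\end{Lem}
\begin{proof}
For $u,v\ge0$ and $k\ge2$,
\begin{align*}
u^k-v^k-kv^{k-1}(u-v)=(u-v)^2\sum_{j=0}^{k-2}(j+1)v^ju^{k-2-j}
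\ge(k-1)v^{k-2}(u-v)^2.
\end{align*}
We apply this to each term of (\ref{series}), with $u=\alpha^2$ and
$v=a^2$. Since $c(a)=\sum_{k\ge2}(k-1)a^{2k-4}/(2k(2k-1))>0$, we get
\begin{align*}
A\big(d(\alpha)-d(a)\big)\ge\frac{b}{2a}(\alpha^2-a^2)
+A\,c(a)(\alpha^2-a^2)^2.
\end{align*}
In the same way, $B(d(\beta)-d(b))\ge\frac{a}{2b}(\beta^2-b^2)$.
Substituting both into (\ref{Phi}) and completing the square proves the
lemma.
\end{proof}

\begin{Lem}\label{gain}
Let $q_1=(1-\alpha)/2$ and $q_2=(1-\beta)/2$ lie in $(0,1)$. If $k>0$ and
$\epsilon=kq_1/(1-q_1)<1$, then
\begin{align}
\Gamma(\alpha,\beta)\ge kq_1(1-q_2)\left[\frac A2\Big(1+\ln\frac1k\Big)
-B\ln\Big(1+\frac{q_2}{(1-q_2)(1-\epsilon)}\Big)\right].\label{Glow}
\end{align}
Moreover, $\Delta(a,b)>0$ for all $a,b\in(0,1)$.
\end{Lem}
\begin{proof}
Take $\epsilon_1=\epsilon$ and $\epsilon_2=0$, so that
$\epsilon_1p_{00}=kp_{10}=kq_1(1-q_2)$. Then
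\begin{align*}
2\Psi=p_{10}\big((1+k)\ln(1+k)-k\ln k\big)\ge kp_{10}\big(1+\ln(1/k)\big).
\end{align*}
The derivative of $e(u,v)$ in $u$ is $\ln(1+v/u)$, which decreases in $u$.
Hence $\Lambda\le kp_{10}\ln\big(1+p_{01}/((1-\epsilon)p_{00})\big)$, and
(\ref{Glow}) follows.

By Lemma \ref{stab}, $\Phi$ is nonnegative and vanishes only at
$\pm(a,b)$. At these two points $\Gamma>0$, by (\ref{Glow}) with $k$
small. Thus $\Phi+\Gamma$ is continuous and positive on a compact set.
\end{proof}

\section{Evaluation of the Outer Bound}
We can now eliminate the auxiliary random variable $T$.

\begin{Thm}\label{outer}
Let $a,b\in(0,1)$. For the binary additive noisy MAC-FB, every pair with
\begin{align}
R_1\ge\eta(a),\qquad 2R_2\ge\eta(b),\qquad
R_1+R_2>s\big((ab-\Delta(a,b))^+\big)\label{excl}
\end{align}
is exponentially unachievable. The same holds with the users exchanged.
\end{Thm}
\begin{proof}
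Let $F$ select a maximizer in (\ref{Gam}) for each pair of biases. By
Theorem \ref{strong}, it suffices to show that
$(R_1,R_2)\notin\mathcal{O}_F$. Otherwise, for each $\zeta>0$, some
distribution (\ref{law}) satisfies (\ref{O1})--(\ref{O3}) to within
$\zeta$. Let the random variables $\alpha,\beta$ be the biases of the
inputs given $T$. By (\ref{rates}) and the first two conditions in
(\ref{excl}),
\begin{align*}
\E d(\alpha)-d(a)\le-\E\Psi+\zeta,\qquad
\E d(\beta)-d(b)\le\E\Lambda+2\zeta.
\end{align*}
The inputs are independent given $T$, so $\rho=\E[\alpha\beta]$. Taking
expectations in (\ref{Phi}),
\begin{align*}
\rho&=ab-\E\Phi+A\big(\E d(\alpha)-d(a)\big)+B\big(\E d(\beta)-d(b)\big)\\
&\le ab-\E[\Phi+\Gamma]+(A+2B)\zeta\\
&\le ab-\Delta(a,b)+(A+2B)\zeta.
\end{align*}
By (\ref{sum}), $R_1+R_2\le s(\rho)+\zeta$. Letting $\zeta\to0$
contradicts the last condition in (\ref{excl}).
\end{proof}

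Our outer bound $\mathcal{O}$ consists of $\mathcal{N}$ together with the
pairs in $(0,\frac12)^2$ that satisfy
\begin{align}
R_1+R_2\le s\big((ab-\Delta(a,b))^+\big)\label{new}
\end{align}
for both choices in (\ref{choices}).

\begin{Cor}
Every pair outside $\mathcal{O}$ is exponentially unachievable, and
$\mathcal{O}\subseteq\mathcal{DB}$. No boundary point of $\mathcal{DB}$
outside $\mathcal{N}$ belongs to $\mathcal{O}$.
\end{Cor}
\begin{proof}
Take a pair outside $\mathcal{O}$. If it lies in $(0,\frac12)^2$, Theorem
\ref{outer} applies. If one rate exceeds $\frac12$, apply Theorem
\ref{strong} with $Z$ equal to the other user's input. In the remaining
case, one rate equals $\frac12$ and $R_1+R_2>s(0)$. Lowering both rates
slightly then gives a pair in $(0,\frac12)^2$ that violates (\ref{new}).

The inclusion follows by comparing (\ref{new}) with (\ref{TUb}). A point
of $\mathcal{DB}\setminus\mathcal{N}$ has $R_1+R_2>s(0)$, so both products
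$ab$ are positive and the point lies in $(0,\frac12)^2$. If it is a
boundary point, (\ref{TUb}) holds with equality for one of the choices.
Then (\ref{new}) fails, because $\Delta(a,b)>0$.
\end{proof}

\section{An Explicit Symmetric-rate Upper Bound}
\begin{Cor}\label{sym}
The pair $(R,R)$ with $R=0.453295$ is exponentially unachievable.
\end{Cor}
\begin{proof}
Take $a=0.809784$ and $b=0.355913$. Direct evaluation gives
\begin{gather*}
\eta(a)=0.4532936\ldots<R,\qquad \eta(b)=0.9065898\ldots<2R,\\
A>0.3159,\qquad B<2.176,\qquad A\,c(a)>0.0566.
\end{gather*}
We claim that $\Delta(a,b)\ge4\times10^{-5}$. By symmetry and
$\Gamma\ge0$, we need only consider points with $\alpha\ge0$ and
$\Phi(\alpha,\beta)<4\times10^{-5}$. At such a point, Lemma \ref{stab}
gives $|\alpha^2-a^2|<0.0266$ and $|\beta-b\alpha/a|<0.00594$. Therefore
\begin{align*}
0.7931<\alpha<0.8262,\qquad 0.4395\,\alpha-0.00594<\beta<1.
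\end{align*}
We apply (\ref{Glow}) with $k=1/240$, for which $\epsilon<0.0005$ and
$\frac A2(1+\ln240)>1.0236$. There are two cases.
\begin{enumerate}
\item If $\alpha\le0.81$, then $q_1\ge0.095$ and $q_2<0.3287$. The last
logarithm in (\ref{Glow}) is below $0.3988$, so
$\Gamma>0.095\cdot0.6713\cdot0.1558/240>4\times10^{-5}$.
\item If $\alpha>0.81$, then $q_1>0.0869$ and $q_2<0.325$. The last
logarithm is below $0.3933$, so
$\Gamma>0.0869\cdot0.675\cdot0.1677/240>4\times10^{-5}$.
\end{enumerate}
This proves the claim. It follows that $ab-\Delta(a,b)<0.288173<1-2b$.
Since $s(1-2b)=\eta(b)<2R$, all conditions in (\ref{excl}) hold.
\end{proof}

For comparison, $\mathcal{DB}$ contains $(R',R')$ with $R'=0.453297$.
Indeed, $a'=0.80978$ and $b'=0.355905$ satisfy $\eta(a')>R'$,
$\eta(b')>2R'$ and $a'b'>1-2b'$.

\section{Achievable Rates by Random Interleaving}
\subsection{A Single-letter Sum-rate Constraint}
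We return briefly to a general MAC-FB. A \emph{strategy} of length $L$
consists of independent finite random variables $V,\Omega_1,\Omega_2$ and
inputs $X_{ji}$, $i\le L$, that are functions of $(\Omega_j,V,Y^{i-1})$.
Let $\bar p$ be the average over $i$ of the distributions of
$(X_{1i},X_{2i})$, and put
\begin{align}
I_1=\frac1LI(\Omega_1;Y^L|\Omega_2,V)
=\frac1L\sum_{i=1}^LI(X_{1i};Y_i|X_2^i,Y^{i-1},V).\label{flow}
\end{align}
The second equality holds because the distribution of $\Omega_1$ given
$(\Omega_2,V,Y^{i-1})$ depends on $\Omega_2$ only through $X_2^{i-1}$.
Define $I_2$ symmetrically.

The theorem of Cover and Leung \cite{CL} states that $\mathcal{C}$
contains all pairs with $R_1\le I(X_1;Y|X_2,V)$, $R_2\le I(X_2;Y|X_1,V)$
and $R_1+R_2\le I(X_1,X_2;Y)$, whenever the inputs are independent given
$V$. Following Kramer \cite{Kthesis,K03}, we apply it to the memoryless
MAC whose inputs are code trees of depth $L$ and whose output is $Y^L$.
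Every strategy thus achieves the pairs with
\begin{align}
R_1\le I_1,\quad R_2\le I_2,\quad
R_1+R_2\le\frac1LH(Y^L)-H_{\bar p}(Y|X_1,X_2).\label{Kr}
\end{align}
A strategy that uses feedback usually has dependent, nonstationary
outputs, which lowers $H(Y^L)$. We show that this loss can be removed at
no cost in $I_1$ and $I_2$.

\begin{Thm}\label{inter}
For every discrete memoryless MAC-FB, $\mathcal{C}$ is the closure of the
union, over all strategies, of the sets
\begin{align}
\big\{(R_1,R_2):R_1\le I_1,\ R_2\le I_2,\
R_1+R_2\le I_{\bar p}(X_1,X_2;Y)\big\}.\label{char}
\end{align}
\end{Thm}
\begin{proof}
A code is a strategy with $\Omega_j=W_j$ and constant $V$. The converse
thus follows from Fano's inequality and $H(Y^n)\le nH_{\bar p}(Y)$.

For achievability, fix a strategy and take $\nu\ge L$ batches, each
consisting of $m$ copies of it. All copies are independent. We run them in
rounds: in round $r$, each copy in batch $k$ performs its step $r-k+1$, if
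this number is between $1$ and $L$. The channel uses within a round are
ordered by an independent uniform permutation. This is a strategy of
length $n=\nu mL$, whose common variable consists of the permutations and
the variables $V$ of all copies. Its average input distribution is
$\bar p$. Given the permutations, its output is a known rearrangement of
the outputs of independent copies, so it also has the same $I_1$ and
$I_2$.

Consider a round $r$ with $L\le r\le\nu$. Before permutation, its $mL$
outputs belong to different copies and are independent. For each $i$,
exactly $m$ of them are distributed as the $i$th output of the original
strategy. Their empirical distribution $\Theta_m$ therefore converges in
probability to the output distribution of $\bar p$ as $m\to\infty$. Given
the outputs of all copies and the earlier permutations, the output
sequence of round $r$ is uniform on the type class of $\Theta_m$. This
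class has at least $(mL+1)^{-|\mathcal{Y}|}2^{mL\mathsf{H}(\Theta_m)}$
elements, where $\mathsf{H}(\Theta_m)$ is the entropy of the distribution
$\Theta_m$. By the chain rule over rounds,
\begin{align*}
\frac1nH(Y^n)\ge\frac{\nu-L+1}{\nu}
\left(\E\,\mathsf{H}(\Theta_m)-\frac{|\mathcal{Y}|\log(mL+1)}{mL}\right).
\end{align*}
The right side tends to $H_{\bar p}(Y)$ as $m,\nu\to\infty$. Applying
(\ref{Kr}) to the interleaved strategy completes the proof.
\end{proof}

For the binary additive noisy MAC-FB, user 2 observes $X_1+N$, which
erases $X_1$ with probability $\frac12$. Hence (\ref{flow}) becomes
\begin{align}
I_1=\frac1{2L}\sum_{i=1}^LH(X_{1i}|X_2^{i-1},Y^{i-1},V).\label{flowb}
\end{align}
We may also add a fair coin to $V$ that tells both users to complement
their inputs and to read $Y$ as $3-Y$. This preserves $I_1$, $I_2$ and the
correlation $\bar\rho$ of $\bar p$, and gives equality in (\ref{sum}).
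Every strategy therefore achieves the pairs with
\begin{align}
R_1\le I_1,\qquad R_2\le I_2,\qquad R_1+R_2\le s(\bar\rho).\label{inner}
\end{align}

\subsection{An Explicit Symmetric-rate Lower Bound}
The following strategy subdivides the set of possible input pairs in the
manner of Schalkwijk \cite{Sch}. As in Ozarow's scheme \cite{Oz}, one user
changes sign so that the negative correlation left by an output becomes
positive.

\begin{Thm}\label{lower}
The pair $(0.442,0.442)$ lies in the capacity region of the binary
additive noisy MAC-FB.
\end{Thm}
\begin{proof}
The users run successive cycles with fresh private randomness. A cycle
ends at the first output in $\{0,3\}$, or after its third step.
\begin{enumerate}
\item Both users send uniform bits. Let $U_j$ be the input of user $j$ if
the output is $1$, and its complement if the output is $2$.
\item User $j$ sets $K_j=1$ if $U_j=1$. Otherwise it sets $K_j=2$ with
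probability $2/9$ and $K_j=3$ with probability $7/9$. User 1 sends $1$ if
and only if $K_1\le2$. User 2 sends $0$ if and only if $K_2\le2$.
\item If the second output is $1$, user 1 sends $1$ with probability
$1,\,0,\,0.1535$ for $K_1=1,2,3$, respectively, and user 2 sends $1$ with
probability $0,\,0.9,\,0.16$ for $K_2=1,2,3$. If the second output is $2$,
the users exchange these two rules.
\end{enumerate}
The outputs determine the cycle boundaries, so each entropy in
(\ref{flowb}) involves only the current cycle. We measure probabilities
within a cycle in units of $1/324$, and call them weights. For each step
we compute the weighted sum of the two users' conditional entropies, and
the weight of the event $X_1\ne X_2$.

Step 1 has weight $324$, entropy sum $648$ and disagreement weight $162$.

In step 2, $(U_1,U_2)$ equals $(0,0)$, $(0,1)$ or $(1,0)$, each with
weight $81$. User 2 assigns probability $2/9$ to $X_1=1$ if $U_2=1$, and
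probability $11/18$ if $U_2=0$. The situation of user 1 is symmetric. The
entropy sum is $162\,h(2/9)+324\,h(11/18)>436.162$. The disagreement
weight is $81(\frac{53}{81}+\frac29+\frac29)=89$.

In step 3, a second output equal to $1$ has excluded the event
$\{K_1\le2,K_2=3\}$. Jointly with this output, the weights of $(K_1,K_2)$
are one half of the entries of
\begin{align*}
\begin{pmatrix}0&18&0\\18&4&0\\63&14&49\end{pmatrix},
\end{align*}
with rows indexed by $K_1$. A second output equal to $2$ gives the
transpose and makes the same contribution with the users exchanged. We may
therefore compute with the full entries, whose total is $166$:
\begin{center}
\begin{tabular}{c|c|c|c}
condition&weight&$q=\Pr(\text{other input}=1)$&$h(q)$, rounded\\\hline
$K_1=1$&18&$0.9$&0.468996\\
$K_1=2$&22&$9/55$&0.642938\\
$K_1=3$&126&$73/450$&0.639599\\
$K_2=1$&81&$2149/18000$&0.527602\\
$K_2=2$&36&$20149/36000$&0.989694\\
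$K_2=3$&49&$0.1535$&0.618530
\end{tabular}
\end{center}
The entropy sum exceeds $211.848$. The disagreement weight, summed row by
row, is $1.8+3.6+33.50592=38.90592$.

The three steps have total weight $324+243+166=733$, and the two users
have equal shares of the entropy sum. Truncate the sequence of cycles at
time $L$ and let $L\to\infty$. By the renewal reward theorem,
\begin{align*}
\lim I_1=\lim I_2&>\frac{648+436.162+211.848}{4\cdot733}>0.44202,\\
\lim\bar\rho&=1-\frac{2(162+89+38.90592)}{733}>0.20898.
\end{align*}
Since $s(0.20898)>0.88401$, the theorem follows from (\ref{inner}).
\end{proof}

\section{The Capacity Region Near Its Corner Points}
Let $r_0=h(\frac14)-\frac12=0.3112\ldots$, so that $(r_0,\frac12)$ is a
corner of $\mathcal{N}$. For the binary additive noisy MAC-FB, put
$C(\delta)=\max\{R_1:(R_1,\frac12-\delta)\in\mathcal{C}\}$.

\begin{Thm}\label{corner}
As $\delta\to0$, $C(\delta)=r_0+\gamma\sqrt\delta+o(\sqrt\delta)$, where
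\begin{align}
\gamma=\frac{\sqrt{\ln2}\,\log3}{2}\,\eta^{-1}(r_0)=0.5859\ldots.
\end{align}
\end{Thm}

Thus (\ref{TUb}) is exact to leading order at the corners, although none
of its boundary points outside $\mathcal{N}$ is achievable. To reach this
constant, user 1 needs an input that is easy to predict from its own past,
but whose entropy passes almost entirely through the erasures. We obtain
it from the classical random tree code argument.

\begin{Lem}\label{tree}
Let $a\in(0,1)$ satisfy $\eta(a)\le\frac12$, and let $E_1,\ldots,E_L$ be
independent signs with mean $a$. There are functions
$f_i:\{\pm1\}^{i-1}\to\{\pm1\}$ with the following property. If
$\xi_i=f_i(\xi^{i-1})E_i$, and $\tilde\xi^L$ is obtained by erasing each
$\xi_i$ independently with probability $\frac12$, then
$I(\xi^L;\tilde\xi^L)\ge L\eta(a)-O(\sqrt L)$.
\end{Lem}
\begin{proof}
For any $f=(f_i)$, the map $E^L\mapsto\xi^L$ is a bijection. Hence
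$H(\xi^L)=L\eta(a)$ and
\begin{align*}
H(\xi^L|\tilde\xi^L)=\E\log\sum_{\sigma\in\{\pm1\}^L}
\frac{P(\sigma)}{P(E^L)}\,
\mathbf{1}\{\xi^L(\sigma)\text{ is consistent with }\tilde\xi^L\},
\end{align*}
where $P$ is the distribution of the signs. Choose all values of all $f_i$
independently and uniformly. Let $D_i$ indicate that position $i$ is not
erased, and fix $E^L$ and $D^L$.

If $\sigma$ first differs from $E^L$ at position $j$, the two encoded
sequences have different prefixes from then on. They agree at each later
position independently with probability $\frac12$. So $\sigma$ is
consistent with probability at most $2\cdot2^{-\sum_{i\ge j}D_i}$. All
such $\sigma$ together have $P$-mass at most $P(E^{j-1})$. Put
$\Sigma_j=\sum_{i\ge j}(-\log P(E_i)-D_i)$. By Jensen's inequality, the
average of $H(\xi^L|\tilde\xi^L)$ over $f$ is at most
\begin{align*}
\E\log\Big(1+2\sum_{j=1}^L2^{\Sigma_j}\Big)
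\le\log(2L+1)+\E\max_j\Sigma_j^+.
\end{align*}
The summands of $\Sigma_j$ are independent and bounded, with mean
$\eta(a)-\frac12\le0$. Doob's maximal inequality, applied to the centered
sums, bounds the last term by $O(\sqrt L)$. Some $f$ does at least as well
as the average.
\end{proof}

We now prove Theorem \ref{corner}.
\begin{proof}
We use the expansions
\begin{align}
\eta(\beta)=1-\frac{\beta^2}{2\ln2}+O(\beta^4),\qquad
s(\rho)=r_0+\frac12+\frac{\log3}{4}\rho+O(\rho^2).\label{exp}
\end{align}
Since $C(\delta)\ge r_0$, the bound (\ref{TUb}) gives
\begin{align*}
C(\delta)+\tfrac12-\delta\le s\big(\eta^{-1}(r_0)\,\eta^{-1}(1-2\delta)\big).
\end{align*}
By (\ref{exp}), $C(\delta)\le r_0+\gamma\sqrt\delta+O(\delta)$.

For achievability, fix $a\in(0,1)$ with $r_0<\eta(a)\le\frac12$. By Lemma
\ref{tree}, fix $L$ and $f$ with $I(\xi^L;\tilde\xi^L)>Lr_0$. User 1
ignores the feedback and sends $\chi(X_{1i})=\xi_i$.

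User 2 cannot compute $f_i(\xi^{i-1})$, but it can form an estimate that
is unbiased from the point of view of user 1. Let
\begin{align*}
g_i=1-2Y_i+4X_{2i}=\xi_i+2(X_{2i}-N_i),\qquad
G_i=\tilde f_i(g_1,\ldots,g_{i-1}),
\end{align*}
where $\tilde f_i$ is the multilinear polynomial that extends $f_i$.
Suppose first that the $X_{2i}$ are independent uniform bits. Given
$(X_1^{i-1},Y^{i-1})$, the pairs $(X_{2l},N_l)$, $l<i$, are independent,
and each pair is exchangeable. The $g_l$ are then conditionally
independent with means $\xi_l$, and so
\begin{align}
\E[G_i|X_1^{i-1},Y^{i-1}]=f_i(\xi^{i-1}).\label{unb}
\end{align}

Now let user 2 draw $X_{2i}$ with bias $\theta G_i$. This is possible for
small $\theta>0$, because $L$ is fixed and the $G_i$ are bounded. The
probability of each realization of $(X_1^L,X_2^L,Y^L)$ is multiplied by
$\prod_i(1+\theta\chi(X_{2i})G_i)=1+O(\theta)$. By (\ref{unb}),
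\begin{align*}
\E[\chi(X_{2i})|X_1^{i-1},Y^{i-1}]=\theta f_i(\xi^{i-1})+O(\theta^2).
\end{align*}
We have $f_i^2=1$, and $E_i$ is independent of the past and of $X_{2i}$.
Together with (\ref{exp}) and the analogue of (\ref{flowb}) for $I_2$,
this gives
\begin{align*}
\bar\rho=a\theta+O(\theta^2),\qquad
I_2=\frac12-\frac{\theta^2}{4\ln2}+O(\theta^3).
\end{align*}
Both $I_1$ and $I_2$ are continuous in $\theta$, and at $\theta=0$ we have
$I_1=I(\xi^L;\tilde\xi^L)/L>r_0$. For each small $\delta$, choose
$\theta=2\sqrt{\delta\ln2}+O(\delta)$ such that $I_2=\frac12-\delta$. The
constraint $R_1\le I_1$ in (\ref{inner}) is then inactive, and
\begin{align*}
C(\delta)\ge s(\bar\rho)-\frac12+\delta
=r_0+\frac{\sqrt{\ln2}\,\log3}{2}\,a\sqrt\delta+O(\delta).
\end{align*}
Letting $\delta\to0$ and then $a\uparrow\eta^{-1}(r_0)$ completes the
proof.
\end{proof}

\section{A Strong Converse for the Binary Erasure MAC-FB}
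Willems \cite{W82} showed that the Cover-Leung region is the capacity
region when $X_1$ is a function of $(X_2,Y)$. Theorem \ref{strong}
strengthens his converse.

\begin{Cor}
Suppose that for each $(x_2,y)$ at most one $x_1$ has $p(y|x_1,x_2)>0$.
Then every pair outside the Cover-Leung region is exponentially
unachievable.
\end{Cor}
\begin{proof}
Let $F$ always choose $Z=X_1$, which is separating. Then $Z$ is a function
of $(X_2,Y)$ and also of $X_1$, so it can be deleted from (\ref{O1}) and
(\ref{O2}). Thus $\mathcal{O}_F$ is the Cover-Leung region.
\end{proof}

The binary erasure MAC $Y=X_1+X_2$ satisfies this hypothesis. Its feedback
capacity region, which was evaluated explicitly in \cite{TU}, is therefore
the same for every permitted error probability in $(0,1)$.

\section{Conclusions}
We showed that dependence balance bounds with separating parallel channels
are exponential strong converses. For the binary additive noisy MAC-FB, an
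adaptive parallel channel improves the bound of Tandon and Ulukus wherever
that bound exceeds the region achievable without feedback. Random
interleaving makes the sum-rate constraint of any MAC-FB single-letter.
This gave a larger achievable symmetric rate, and the exact leading term
of the feedback gain at the corner points.

The symmetric capacity remains unknown. It lies between $0.442$ and
$0.453295$ bits/transmission. By Theorem \ref{inter}, the remaining
question concerns only the two transmitters: how large can $I_1$ and $I_2$
be when their inputs must have a given average correlation?

\end{document}
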